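# INDIRECT SEARCH FOR COLOR OCTET ELECTRON THROUGH QUARK FLAVOR RATIOS AT LINEAR COLLIDERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The indirect reach of ILC and CLIC for a color octet electron $e_8$ has so far been obtained from $e^-e^+\to gg$, whose rate falls as $1/(\Lambda^4M^4)$. We show that the same Lagrangian produces an effect of order $1/\Lambda^2$. Two-gluon exchange induces an axial electron–quark contact interaction with coefficient $4\alpha_s^2\ln(1+\Lambda_c^2/M^2)/\Lambda^2$, where $\Lambda_c$ is the cutoff of the model. It lowers the fraction of $b\bar b$ events and raises that of $c\bar c$ events. We take $\Lambda=M$ and $\Lambda_c=2M$, and assume that physics above the cutoff does not cancel the effect. The three-year $3\sigma$ reach then rises from 1.88 TeV to 3.6–3.8 TeV at ILC, and from 7.40 TeV to 9.4–10.1 TeV at 3 TeV CLIC. With the full polarized programs it is 6.1–7.5 TeV and 12.7–14.6 TeV. The ranges cover the two chiralities of the coupling, and the errors included are statistical.

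## 1. INTRODUCTION

The Standard Model (SM) does not explain why quarks and leptons come in three similar families. One possible answer is that both are built from preons. If preons carry color, each lepton is accompanied by a color octet partner, or leptogluon [1]. The color octet electron $e_8$ is described by its mass $M$ and by the compositeness scale $\Lambda$ that sets its coupling to an electron and a gluon.

Reinterpretations of LHC data exclude masses up to between 1.2 and about 2 TeV, depending on the channel and coupling [2–4]. Resonant lepton–gluon collisions may extend the LHC sensitivity to about 3.5 TeV [4]. Direct production has also been studied at FCC-based $ep$ colliders [5] and, for the octet muon, at muon colliders [6].

For linear colliders, Akay, Karadeniz, Sahin and Sultansoy [7] proposed the indirect channel $e^-e^+\to gg$. With $\Lambda=M$ and one year of data, they found a $3\sigma$ reach of 1.75 TeV at ILC and 6.88 TeV at 3 TeV CLIC. We know of no later improvement of these numbers. The gluon pair does not interfere with the quark pair background, so the reach grows only as the sixteenth root of the luminosity.

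In this paper we use a one-loop amplitude that does interfere with the SM. Jeliński and Zhuridov [8] remarked that leptogluons give contact interactions at one loop, but did not compute them. The general method of probing a dimension-five coupling through its loops is known for excited fermions [9] and axion-like particles [10]. The new results here are the coefficient, sign and flavor structure of the leptogluon-induced interaction, and the reach that follows.

Section 2 derives the contact interaction and the cross sections. Section 3 contains the signal and background analysis, and Section 4 summarizes the results.

## 2. INTERACTION LAGRANGIAN AND INDIRECT CROSS SECTIONS

We use the interaction of Ref. [7],

$$
\mathcal L=\frac{\kappa}{2}\,\bar e_8^{\,a}\sigma^{\mu\nu}G^a_{\mu\nu}P_i\,e+\text{h.c.},\qquad \kappa=\frac{g_s}{\Lambda}. \tag{1}
$$

Here $P_i$ projects on one chirality, $i=L$ or $R$. The Dirac field $e_8$ has the electroweak charges of $e_i$. Light fermion masses are neglected.

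For $e^-e^+\to gg$, the squared amplitude summed over spins and colors is $32\kappa^4[t^3u/(t-M^2)^2+(t\leftrightarrow u)]$ [8]. Replacing both denominators by $M^4$ gives the unpolarized bound

$$
\sigma_{gg}\le\frac{2\pi}{5}\,\frac{\alpha_s^2s^3}{\Lambda^4M^4}, \tag{2}
$$

which is saturated for $s\ll M^2$.

### Two-gluon exchange

The electron is a color singlet, so it cannot exchange one gluon with a quark. The lowest-order QCD contribution to $e^-e^+\to q\bar q$ comes from the box and crossed box, with two gluons and $e_8$ on the lepton line. For $s\ll M^2$ we may set the external momenta to zero.

Let a fermion absorb a gluon with momentum $k$ and indices $\mu,a$, and emit one with the same momentum and indices $\nu,b$. Define

$$
\gamma_\perp^\mu=\gamma^\mu-\frac{k^\mu\not k}{k^2},\qquad
\Gamma^{\nu\mu}=\tfrac12\left(\gamma^\nu\not k\gamma^\mu-\gamma^\mu\not k\gamma^\nu\right)=-\tfrac12\not k\,[\gamma_\perp^\nu,\gamma_\perp^\mu].
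$$

Since $\sigma^{\alpha\mu}k_\alpha=i\not k\gamma_\perp^\mu$, the absorption and emission vertices of Eq. (1) are $i\kappa\not k\gamma_\perp^\mu$ and $-i\kappa\not k\gamma_\perp^\nu$. The chiral projectors remove the mass term from the numerator of the $e_8$ propagator. The direct graph is therefore

$$
\delta^{ab}\,\frac{\kappa^2k^2}{k^2-M^2}\,\not k\gamma_\perp^\nu\gamma_\perp^\mu P_i .
$$

Adding the crossed graph, obtained by $k\to-k$ and $\mu\leftrightarrow\nu$, we find

$$
T_e^{\nu\mu}=-2A_e\,\Gamma^{\nu\mu}P_i\,\delta^{ab},\qquad A_e=\frac{\kappa^2k^2}{k^2-M^2}. \tag{3}
$$

The corresponding QCD amplitude of a quark, contracted with $\delta^{ab}$, is

$$
T_q^{\nu\mu}=-2A_q\,\Gamma^{\nu\mu},\qquad A_q=\frac{g_s^2C_F}{k^2},\qquad C_F=\frac43 . \tag{4}
$$

Both tensors are transverse, so the gauge of the gluon propagators does not matter. Their product counts each box twice, which gives

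$$
i\mathcal M=\frac12\int\!\frac{d^4k}{(2\pi)^4}\,\frac{T_e^{\nu\mu}\otimes T_{q\,\mu\nu}}{k^4}. \tag{5}
$$

The totally antisymmetric product of three Dirac matrices obeys $\gamma^{\nu\rho\mu}\otimes\gamma_{\nu\rho\mu}=6\,\gamma^\sigma\gamma_5\otimes\gamma_\sigma\gamma_5$. Averaging over the direction of $k$ then gives

$$
\Gamma^{\nu\mu}\otimes\Gamma_{\mu\nu}\to-\tfrac32k^2\,\gamma^\sigma\gamma_5\otimes\gamma_\sigma\gamma_5 .
$$

After the Wick rotation $k^2=-Q^2$, Eq. (5) is equivalent to

$$
\mathcal L_{\rm eff}=-C\,(\bar e\gamma^\mu\gamma_5P_ie)\sum_q\bar q\gamma_\mu\gamma_5q,\qquad
C=\frac{3C_F\alpha_s}{4\pi}\int_0^\infty\frac{dQ^2}{Q^2}\,A_e . \tag{6}
$$

The integral converges in the infrared and grows logarithmically in the ultraviolet. To describe the end of validity of Eq. (1), we multiply $A_e$ by a function $F(Q^2)$. The result is

$$
\boxed{\;C=\frac{4\alpha_s^2}{\Lambda^2}\,I,\qquad I=\int_0^\infty\frac{F(Q^2)\,dQ^2}{Q^2+M^2}\;} \tag{7}
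$$

We evaluate $\alpha_s$ at $M$. Below that scale the operator has no one-loop QCD running.

The coefficient of the ultraviolet logarithm can be checked independently. It does not depend on $M$, so consider forward scattering at energies far above $M$. The forward electron–gluon amplitude is $2\kappa^2\hat s^2/(M^2\mp\hat s)\to\mp2\kappa^2\hat s$, for equal and opposite helicities respectively. The electron thus measures the gluon helicity $\Delta g$ carried by the quark, and the forward amplitude for equal electron and quark helicities is $-2\kappa^2s\,\Delta g$. The polarized splitting function [11] gives

$$
\frac{d\Delta g}{d\ln\mu^2}=\frac{\alpha_sC_F}{2\pi}\int_0^1(2-x)\,dx=\frac{3C_F\alpha_s}{4\pi}.
$$

Eq. (6) gives $-2Cs$ for the same amplitude. The two calculations agree in sign and magnitude.

### Dependence on the cutoff

Suppose that quarks couple to the preon sector only through SM gauge fields. For a chirality-conserving electron line, $\Gamma^{\nu\mu}$ is the only structure that has a nonzero contraction with Eq. (4). Hence Eq. (6) holds for any two-gluon amplitude of the electron, and all its unknown short-distance physics is contained in $F$.

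If Eq. (1) is valid for $Q<\Lambda_c$ and $F\ge0$ above, then

$$
I\ge\ln\left(1+\Lambda_c^2/M^2\right). \tag{8}
$$

Real vertex form factors enter squared and preserve the condition $F\ge0$. Further spin-1/2 octets with dipole couplings add terms of the same sign as Eq. (3), so they only increase $I$. A cancellation needs something else, such as spin-3/2 octets or a direct electron–quark contact term. **We assume that no such cancellation occurs**, and use the right-hand side of Eq. (8).

The cutoff cannot be much larger than $\Lambda$. At high energy, the Gordon identity shows that $t$-channel gluon exchange between two vertices (1) has modulus $\kappa^2(s-u)$. For $ee\to e_8e_8$, the $t$ and $u$ channels add to $3\kappa^2s$. The color singlet $J=0$ partial wave is then $3\sqrt8\,\kappa^2s/32\pi$, which reaches $1/2$ at $\sqrt s=2.4\Lambda/g_s$. Here $g_s\simeq1$.

Our benchmark is therefore $\Lambda_c=2\Lambda$. For $\Lambda=M$ this is the pair production threshold, and $I=\ln5$. We also give results for the pessimistic choice $\Lambda_c=M$, where $I=\ln2$.

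### Quark pair cross sections

In units of $e^2$, the SM helicity amplitudes are

$$
a^q_{jk}=Q_eQ_q+z\,g_j^eg_k^q,\qquad z=\frac{s}{s_W^2c_W^2(s-m_Z^2)},\qquad g=T_3-Qs_W^2 .
$$

For beam polarizations $P_\mp$, let $w_L=(1-P_-)(1+P_+)$ and $w_R=(1+P_-)(1-P_+)$. Then

$$
\sigma_q=\frac{\pi\alpha^2}{s}\,b_q,\qquad b_q=w_LB_L^q+w_RB_R^q,\qquad B_j^q=(a^q_{jL})^2+(a^q_{jR})^2 . \tag{9}
$$

Eq. (6) subtracts

$$
\xi=\frac{Cs}{e^2}=\frac{\alpha_s^2\,I\,s}{\pi\alpha\Lambda^2}
$$

from $a^q_{ii}$ and adds it to the amplitude with the opposite quark chirality. For either $i$, the first of these SM amplitudes minus the second equals $-z|g_i^e|T_3^q$. To first order in $\xi$,

$$
\Delta b_u=+\xi\,w_iD_i,\qquad \Delta b_d=-\xi\,w_iD_i,\qquad D_i=z\,|g_i^e| . \tag{10}
$$

Up-type rates rise and down-type rates fall, whatever the chirality of the coupling. The shifts largely cancel in the inclusive dijet rate, but they are visible in the flavor fractions $R_b$ and $R_c$.

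Eq. (1) also corrects the $\gamma$ and $Z$ vertices of $e_i$ at order $\kappa^2$. Because $e_8$ has the same electroweak charges, this multiplies all amplitudes of $e_i$ by one factor $F_1(s)$. Its logarithm follows from the $e_8\bar e_8$ cut. We project $\kappa^2(s-u)$ on $J=1$ with $d^1_{1,-1}=x=-t/s$ and sum over eight colors:

$$
|{\rm Im}\,F_1|=\frac{8\kappa^2s}{16\pi}\int_0^1x(2-x)\,dx=\frac{\kappa^2s}{3\pi},\qquad
|F_1-1|\simeq\frac{4\alpha}{3\alpha_s}\,\xi . \tag{11}
$$

We show below that this hardly affects the flavor fractions. A four-electron operator also arises, at order $\kappa^4$. It depends quadratically on the cutoff, and we do not use it.

## 3. SIGNAL AND BACKGROUND ANALYSIS

The background is SM production of $u,d,s,c,b$ pairs, and the signal is the shift (10). We take $\alpha=1/128$, $s_W^2=0.231$ and $1/\alpha_s(M)=11.3+1.14\ln(M/{\rm TeV})$. Table I lists the resulting coefficients.

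| $\sqrt s$, TeV | $B_L^u$ | $B_R^u$ | $B_L^d$ | $B_R^d$ | $D_L$ | $D_R$ |
|---|---|---|---|---|---|---|
| 0.5 | 1.642 | 0.804 | 1.037 | 0.246 | 1.566 | 1.345 |
| 3 | 1.606 | 0.799 | 0.997 | 0.235 | 1.516 | 1.302 |

*Table I. Coefficients in Eqs. (9) and (10).*

With $|\eta|<1$, Eq. (9) gives 1.78 pb at 0.5 TeV, close to the background of 1.757 pb in Ref. [7]. We use the wider cut $|\cos\theta|<0.9$. It keeps a fraction 0.857 of both the background and the interference.

Initial state radiation and beamstrahlung reduce $s$ to $s'$. In a bin of $s'$, the event number scales as $1/s'$ and $\xi$ scales as $s'$. The squared significance is thus multiplied by the average of $s'/s$ over the retained luminosity spectrum. We take this factor as an input, $\beta=0.75$ at 0.5 TeV and $\beta=0.5$ at 3 TeV. The effective number of events of flavor $q$ is $N_q=N_0b_q$, where

$$
N_0=0.857\,\beta\,L_{int}\,\pi\alpha^2/s . \tag{12}
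$$

Tagging efficiencies can be measured in the same data by the standard double tag method. Let $p$ be the efficiency per jet. The single and double tag counts $n_1$ and $n_2$ have means $2p(1-p)N_q$ and $p^2N_q$. Neglecting mistags, $N_q$ is estimated by $(n_1+2n_2)^2/4n_2$. Poisson error propagation gives this estimate a covariance $N_q$ with the total count, and a variance $N_q/\epsilon_q$, where

$$
\epsilon_q=\frac{p^2}{p^2+(1-p)^2}.
$$

The method is therefore equivalent to a pure tag with known efficiency $\epsilon_q$.

The ILD study at 250 GeV [12] finds $p=0.73$ for $b$ jets and $p=0.34$ for $c$ jets, with mistag rates below about 1%. This gives $\epsilon_b=0.88$ and $\epsilon_c=0.21$. We extrapolate these values to higher energy and vary them below.

There are now three independent classes of events: $b$-tagged, $c$-tagged and the rest. With $T=2b_u+3b_d$, their yields and shifts are

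$$
n=N_0\,\big(\epsilon_bb_d,\ \epsilon_cb_u,\ T-\epsilon_bb_d-\epsilon_cb_u\big),
$$

$$
\Delta n=N_0\,\xi w_iD_i\,\big(-\epsilon_b,\ \epsilon_c,\ -1+\epsilon_b-\epsilon_c\big).
$$

We leave the overall normalization free, so the luminosity error drops out. Minimizing $\chi^2$ over it gives the significance

$$
S^2=\sum\frac{(\Delta n)^2}{n}-\frac{(\sum\Delta n)^2}{\sum n}=N_0\,(\xi w_iD_i)^2J, \tag{13}
$$

$$
J=\frac{\epsilon_b}{b_d}+\frac{\epsilon_c}{b_u}+\frac{(1-\epsilon_b+\epsilon_c)^2}{T-\epsilon_bb_d-\epsilon_cb_u}-\frac1T .
$$

Adding runs with different polarizations in quadrature, we obtain the reach

$$
\Lambda=\alpha_s(M)\,\Lambda_0\sqrt{\frac IS},\qquad
\Lambda_0^2=\frac{sD_i}{\pi\alpha}\Big(\sum_{\rm runs}N_0w_i^2J\Big)^{1/2}. \tag{14}
$$

It grows as $L_{int}^{1/4}$, compared with $L_{int}^{1/16}$ for gluon pairs.

Table II lists the runs. CLIC1 and CLIC2 denote the 0.5 TeV and 3 TeV machines, and the one-year luminosities are those of Ref. [7]. The full ILC program uses the two 500 GeV samples with $(P_-,P_+)=(\mp0.8,\pm0.3)$ of Ref. [13]. The full CLIC2 program uses the samples with $P_-=\mp0.8$ of Ref. [14].

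| Run | $L_{int}$, fb$^{-1}$ | $w_L,\ w_R$ | $N_0$ | $b_u$ | $b_d$ | $J$ |
|---|---|---|---|---|---|---|
| ILC, 1 year | 200 | 1, 1 | $3.84\times10^4$ | 2.446 | 1.283 | 0.673 |
| CLIC1, 1 year | 230 | 1, 1 | $4.42\times10^4$ | 2.446 | 1.283 | 0.673 |
| CLIC2, 1 year | 590 | 1, 1 | $2.10\times10^3$ | 2.405 | 1.232 | 0.700 |
| ILC, full | 1600 | 2.34, 0.14 | $3.07\times10^5$ | 3.955 | 2.461 | 0.354 |
| | 1600 | 0.14, 2.34 | $3.07\times10^5$ | 2.111 | 0.721 | 1.184 |
| CLIC2, full | 4000 | 1.8, 0.2 | $1.42\times10^4$ | 3.051 | 1.842 | 0.472 |
| | 1000 | 0.2, 1.8 | $3.56\times10^3$ | 1.759 | 0.622 | 1.373 |

*Table II. Inputs to Eq. (14).*

### Reach for $\Lambda=M$

Table III gives the solutions of Eq. (14). Its last column is the $3\sigma$ reach of Ref. [7]. For the full programs we rescaled their one-year values using $S\propto M^{-8}(\sum L_{int}w_i^2/T)^{1/2}$, so that both methods use the same data.

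| Run | $\Lambda_0$ | $5\sigma$ | $3\sigma$ | $2\sigma$ | $3\sigma$, $\Lambda_c=M$ | $3\sigma$, $gg$ |
|---|---|---|---|---|---|---|
| ILC, 1 year | 50.6 (46.9) | 2.3 (2.2) | **3.0 (2.8)** | 3.6 (3.3) | 2.0 (1.9) | 1.75 |
| ILC, 3 years | 66.6 (61.8) | 3.0 (2.8) | **3.8 (3.6)** | 4.6 (4.3) | 2.6 (2.4) | 1.88 |
| CLIC1, 1 year | 52.4 (48.6) | 2.4 (2.3) | **3.1 (2.8)** | 3.7 (3.4) | 2.1 (1.9) | 1.71 |
| CLIC1, 3 years | 69.0 (64.0) | 3.1 (2.9) | **3.9 (3.7)** | 4.7 (4.4) | 2.7 (2.5) | 1.84 |
| CLIC2, 1 year | 146 (135) | 6.2 (5.8) | **7.8 (7.3)** | 9.4 (8.8) | 5.3 (5.0) | 6.88 |
| CLIC2, 3 years | 192 (178) | 8.0 (7.4) | **10.1 (9.4)** | 12.2 (11.3) | 6.8 (6.4) | 7.40 |
| ILC, full | 111 (139) | 4.8 (5.9) | **6.1 (7.5)** | 7.4 (9.0) | 4.1 (5.1) | 2.1 (2.3) |
| CLIC2, full | 287 (246) | 11.6 (10.0) | **14.6 (12.7)** | 17.7 (15.3) | 9.9 (8.6) | 8.2 (7.9) |

*Table III. The scale $\Lambda_0$ and reachable $e_8$ masses in TeV, for left-handed (right-handed) coupling. The cutoff is $\Lambda_c=2M$ unless stated.*

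At the benchmark cutoff, the $3\sigma$ reach improves in every run. For the full programs it improves even with $\Lambda_c=M$. There the gain persists as long as $I>0.17$ at ILC and $I>0.6$ at CLIC2, against the benchmark value 1.61.

The method does not win everywhere. Gluon pairs, as quoted in Ref. [7], remain better for a one-year $5\sigma$ discovery at CLIC2, where they reach 6.43 TeV. They are also better for the unpolarized CLIC2 runs if $\Lambda_c=M$.

The comparison may favor the $gg$ channel. For $M=\Lambda=2$ TeV at ILC, Eq. (2) gives at most $4.2\times10^{-4}$ pb even with $\alpha_s=0.118$, whereas Ref. [7] quotes $3.2\times10^{-3}$ pb. We could not trace this difference and have kept the published values.

Better gluon tagging could not close the gap at ILC. At our full-program $3\sigma$ masses, Eq. (2) with $\alpha_s(M)$ predicts fewer than 0.1 gluon pairs in the entire ILC sample. At CLIC2 it predicts about seven, before cuts and beam losses, among $4\times10^5$ quark pairs.

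### Accuracy of the estimate

**Other terms.** Only the ratio $b_u/b_d$ matters in Eq. (13). Relative to the signal, the form factor (11) changes it by

$$
\frac{8\alpha}{3\alpha_s}\,\frac{|B_i^d/b_d-B_i^u/b_u|}{D_i\,(1/b_d+1/b_u)} .
$$

This is below 3% in the runs that carry the sensitivity. The term $2\xi^2$ omitted from $B_i^q$ changes $S$ by about 5% at most.

**Power corrections.** We have not computed corrections to Eq. (6) of relative order $s/M^2$, up to a logarithm. At the full-program benchmark $3\sigma$ masses, $s/M^2$ is below 0.01 at ILC and below 0.06 at CLIC2. It is considerably larger in the one-year CLIC2 row, which is only indicative.

**Shape of the cutoff.** With $\Lambda_c=2M$, the smooth functions $F=(1+Q^2/\Lambda_c^2)^{-n}$ give $I=1.85$ for $n=1$ and $I=1.13$ for $n=2$. The reach changes by $+7\%$ and $-15\%$.

**Detector and beam inputs.** Halving $N_0$ lowers the reach by 15%. Degrading the jet tags at CLIC2 to $p=0.5$ for $b$ and $p=0.25$ for $c$ has a similar effect. As in Ref. [7], diboson backgrounds are not included. Their rejection is studied in Ref. [12].

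**Systematic errors.** An independent relative error $\delta$ on each $N_q$, experimental or theoretical, amounts to replacing $1/\epsilon_q$ by $1/\epsilon_q+\delta^2N_q$. Ref. [12] aims at per mil accuracy. With $\delta=0.3\%$, the full-program $3\sigma$ reach is 4.1 (5.9) TeV at ILC and 14.1 (12.6) TeV at CLIC2.

### Reach for $\Lambda\neq M$

For $s\ll M^2$, gluon pairs constrain the product $\Lambda M$, so their reach in $\Lambda$ falls as $1/M$. Eq. (7) depends on $M$ only logarithmically. Table IV gives the solutions of Eq. (14) with $I=\ln(1+4\Lambda^2/M^2)$. The logarithm is larger here, so the details of the cutoff matter less.

| Run | $M$, TeV | Flavor ratios | $gg$, rescaled |
|---|---|---|---|
| ILC, full | 3 | 10.0 (13.4) | 1.5 (1.7) |
| ILC, full | 5 | 7.4 (10.4) | 0.9 (1.0) |
| CLIC2, full | 5 | 28 (23) | 13 (12) |
| CLIC2, full | 10 | 20 (16) | 6.7 (6.2) |

*Table IV. Compositeness scales in TeV observable at $3\sigma$, for left-handed (right-handed) coupling.*

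## 4. CONCLUSION

For a heavy color octet electron, the leading indirect effect at a linear collider is the one-loop axial contact interaction of Eqs. (6) and (7). It decreases $R_b$ and increases $R_c$ for either chirality of the coupling. Unlike the tree-level $gg$ rate, it depends logarithmically on the cutoff, and our limits assume that other new physics does not cancel it.

For $\Lambda=M$ and $\Lambda_c=2M$, three years of data give a $3\sigma$ reach of 3.8 (3.6) TeV at ILC and 10.1 (9.4) TeV at CLIC2. The corresponding results of Ref. [7] are 1.88 TeV and 7.40 TeV. The full polarized programs reach 6.1 (7.5) TeV and 14.6 (12.7) TeV, about 3 and 1.7 times the $gg$ reach with the same data. A 500 GeV collider would then probe masses beyond the roughly 3.5 TeV projected for resonant production at the LHC.

If $\Lambda$ and $M$ are independent, the gain grows with the mass. For $M=5$ TeV, the ILC sensitivity to $\Lambda$ rises from about 1 TeV to 7–10 TeV.
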